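\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\maxcolor}{{\sf Max $k$-Colorable Subgraph}}
\newcommand{\maxcut}{{\sf Max $k$-Cut}}
\newcommand{\norainbow}{{\sf No-Rainbow}}

\title{{\bf A Short Proof of the Inapproximability of\\ Maximum $k$-Colorable Subgraph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

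\begin{abstract}
Given a $k$-colorable graph, how many of its edges can an efficient algorithm color properly with $k$ colors? Guruswami and Sinop proved that exceeding a fraction of about $1-\frac1{33k}$ is NP-hard. We give a short proof of a stronger bound: for every $k\ge3$, reaching a fraction $1-\frac1{9k}$ is NP-hard. One gadget serves for all $k$, and the only hardness result we assume is that of Label Cover. The case $k=3$ also implies their factor $\frac{32}{33}$ for $3$-colorable graphs.

Separately, we reprove their factor $1-\frac1k+O\bigl(\frac{\ln k}{k^2}\bigr)$ under the $2$-to-$1$ conjecture. An elementary estimate replaces the invariance principle, and the proof works under the $d$-to-$1$ conjecture for any fixed $d$.
\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Fix an integer $k\ge3$. A $k$-coloring of a graph assigns one of $k$ colors to each vertex. It \emph{miscolors} an edge whose two ends get the same color, and colors the other edges \emph{properly}. The graph is $k$-colorable if some $k$-coloring miscolors no edge. In \maxcolor\ we are given a $k$-colorable graph and want a $k$-coloring that properly colors as many edges as possible. As in \cite{GS}, this name includes the promise of $k$-colorability. Without the promise, the problem is \maxcut.

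To prove that \maxcolor\ is NP-hard to approximate within a factor $\beta$, we show that it is NP-hard to tell $k$-colorable graphs from graphs in which every $k$-coloring properly colors less than a fraction $\beta$ of the edges.

\subsection{Previous results}

Coloring at random achieves the factor $1-1/k$, and the semidefinite algorithm of Frieze and Jerrum \cite{FJ} gains about $2\ln k/k^2$ over this. For \maxcut, Kann, Khanna, Lagergren and Panconesi \cite{KKLP} proved NP-hardness within $1-\Omega(1/k)$, and Khot, Kindler, Mossel and O'Donnell \cite{KKMO} asymptotically matched the algorithm under the Unique Games conjecture. Neither reduction produces $k$-colorable graphs. For those, the work of Petrank \cite{Petrank} and of Papadimitriou and Yannakakis \cite{PY} gave only $1-\Omega(1/k^2)$.

Guruswami and Sinop \cite{GS} found the right order of magnitude. Their main theorem is NP-hardness within
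\begin{equation}\label{eq:GS}
1-\frac{1}{33(k+c)+c}+\eps,\qquad c=k\bmod 3,
\end{equation}
for all $k\ge3$ and $\eps>0$. The proof starts from a modified form of the adaptive $3$-query PCP of \cite{GLST} and makes three reductions. Local and global gadgets give the factor $\frac{32}{33}+\eps$ for three colors. A tensor product construction then passes to multiples of $3$, and a padding argument reaches the remaining $k$. Austrin, O'Donnell, Tan and Wright \cite{AOTW} replaced the first stage by a new PCP with factor $\frac{16}{17}+\eps$. Keeping the other two stages, they changed $33$ to $17$ in \eqref{eq:GS}. Ni \cite{Ni} improved the resulting bounds for $4\le k\le20$ by padding directly from three colors.

Under Khot's $2$-to-$1$ conjecture \cite{Khot}, Guruswami and Sinop also obtained the factor $1-1/k+O(\ln k/k^2)$, using the invariance principle of \cite{MOO}. Recent preprints announce proofs of the $4$-to-$1$ conjecture \cite{FMW} and of the $2$-to-$1$ conjecture \cite{OAI}. We do not rely on them.

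\subsection{Our results}

We prove that \maxcolor\ is NP-hard to approximate within $1-\frac1{9k}$ for every $k\ge3$ (Theorem~\ref{thm:main}). This implies \eqref{eq:GS}. It also implies the factor $\frac{32}{33}$ for three colors, since $\frac{26}{27}<\frac{32}{33}$. The constant improves on \cite{AOTW,Ni} for $k\ge7$, while their constants are better for $k\le5$.

The proof does not pass through $3$-coloring. We start from constraints saying that three values in $\Z_3$ are not all different, whose hardness follows from a brief Fourier calculation. Each variable and each constraint then becomes a $k$-clique. In any $k$-coloring of the resulting graph, almost every color defines an assignment by its positions in the cliques, and the violated constraints are paid for by miscolored edges. Section~\ref{sec:uncond} contains both steps in full.

Section~\ref{sec:cond} is independent of this argument and shortens the proof of the conditional result of \cite{GS} (Theorem~\ref{thm:cond}). The noise operator there has nontrivial eigenvalues of size $O(1/k)$, so all levels above the first contribute only $O(1/k^2)$. An exponential moment bound handles the first level.

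\begin{remark}\label{rem:weights}
Our reductions produce weighted graphs. Weights can be removed at an arbitrarily small loss while keeping $k$-colorability, by the method of Crescenzi, Silvestri and Trevisan \cite{CST}. Appendix~\ref{app:weights} proves the statement we need, so our theorems hold for simple unweighted graphs.
\end{remark}

\section{Unconditional Hardness Results for \maxcolor}\label{sec:uncond}

We first establish the hardness of a constraint problem over $\Z_3$, and then turn its instances into graphs. Throughout, $[n]=\{1,\dots,n\}$.

\subsection{Inapproximability result for \norainbow}

A \emph{Label Cover} instance $\cL$ is a bipartite multigraph $(U,V,E)$ with a map $\pi_e:[R]\to[L]$ for each edge $e$. A labeling gives each $u\in U$ a label in $[L]$ and each $v\in V$ a label in $[R]$. It satisfies $e=(u,v)$ if $\pi_e(\lab(v))=\lab(u)$. Let $\opt(\cL)$ be the largest fraction of edges that a labeling satisfies. The PCP theorem and parallel repetition give the following.

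\begin{theorem}[\cite{AS,ALMSS,Raz}]\label{thm:LC}
For every $\delta>0$ there are constants $L,R$ for which it is NP-hard to distinguish $\opt(\cL)=1$ from $\opt(\cL)\le\delta$.
\end{theorem}

\begin{definition}
An instance of \norainbow\ has variables ranging over $\Z_3$ and a list of constraints, with repetitions allowed. A \emph{literal} is an expression $v+b$ with $v$ a variable and $b\in\Z_3$. A \emph{constraint} is a triple of literals on three different variables. It is violated when its literals take three different values.
\end{definition}

The proof of the next proposition is H\aa stad's three-query argument \cite{Hastad} applied to the condition $x+y+z\ne0$. That variant is recorded as folklore in \cite{AOTW}.

\begin{proposition}\label{prop:rainbow}
For every $\eps>0$, it is NP-hard to distinguish satisfiable instances of \norainbow\ from instances in which every assignment violates at least a fraction $\frac29-\eps$ of the constraints.
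\end{proposition}

\begin{proof}
Take $\cL$ from Theorem~\ref{thm:LC} with $\delta=\eps^2$. Give each $u\in U$ a table $F_u:\Z_3^L\to\Z_3$, and each $v\in V$ two tables $G_v,H_v:\Z_3^R\to\Z_3$. The variables are the entries whose index has first coordinate $0$. The other entries are literals, defined by the \emph{folding} rule $F_u(x+t\one)=F_u(x)+t$, and likewise for $G_v$ and $H_v$. For every edge $e=(u,v)$ and all $x\in\Z_3^L$, $y\in\Z_3^R$ and $\nu\in\{1,2\}^R$, list the constraint
\[
\bigl(F_u(x),\,G_v(y),\,H_v(z)\bigr),\qquad\text{where } z_j=\nu_j-y_j-x_{\pi_e(j)}\ \text{ for } j\in[R].
\]

Suppose a labeling satisfies all edges. Put $F_u(x)=x_{\lab(u)}$ and $G_v(y)=H_v(y)=y_{\lab(v)}$; these tables obey the folding rule. The values in a constraint sum to $\nu_{\lab(v)}\ne0$, whereas three different values sum to $0$. So no constraint is violated.

Now suppose $\opt(\cL)\le\eps^2$, and fix an assignment. Three values that sum to $0$ are either all equal or all different. Replacing $(x,y)$ by $(x+t\one,y-t\one)$ permutes the list of constraints, fixes $z$, and adds $(t,-t,0)$ to the three values. Exactly one $t\in\Z_3$ makes the first two values equal. Hence, with $\omega=\exp(2\pi\mathrm{i}/3)$, the fraction of violated constraints is
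\begin{equation}\label{eq:viol}
\tfrac23\Pr\bigl[F_u(x)+G_v(y)+H_v(z)=0\bigr]=\tfrac29+\tfrac49\operatorname{Re}\E_e[\theta_e],
\qquad \theta_e=\E_{x,y,\nu}\bigl[\omega^{F_u(x)+G_v(y)+H_v(z)}\bigr].
\end{equation}

Expand $\omega^{F_u(x)}=\sum_\alpha\hat f_u(\alpha)\omega^{\alpha\cdot x}$, and define $\hat g_v,\hat h_v$ in the same way. By Parseval, each of $|\hat f_u|^2,|\hat g_v|^2,|\hat h_v|^2$ sums to $1$. Folding gives $\hat f_u(0)=\hat g_v(0)=0$. For $\beta\in\Z_3^R$, let $|\beta|$ be the size of its support, and define $\pi_e\beta\in\Z_3^L$ by $(\pi_e\beta)_i=\sum_{j\in\pi_e^{-1}(i)}\beta_j$. Averaging over $y$, then $x$, then $\nu$, and using $(\omega+\omega^2)/2=-\frac12$, we get
\[
\theta_e=\sum_{\beta\neq0}\hat f_u(\pi_e\beta)\,\hat g_v(\beta)\,\hat h_v(\beta)\,\bigl(-\tfrac12\bigr)^{|\beta|}.
\]
By Cauchy--Schwarz and $4^{-|\beta|}\le1/|\beta|$,
\begin{equation}\label{eq:CS}
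|\theta_e|^2\le\sum_{\beta\ne0}|\hat f_u(\pi_e\beta)|^2\,|\hat g_v(\beta)|^2\,\frac1{|\beta|}.
\end{equation}
Label the vertices independently as follows. Each $u$ draws $\alpha$ with probability $|\hat f_u(\alpha)|^2$, each $v$ draws $\beta$ with probability $|\hat g_v(\beta)|^2$, and each takes a uniform element of the support of its vector. If $\alpha=\pi_e\beta$, then the label of $u$ has a preimage in the support of $\beta$. So $e$ is satisfied with probability at least the right side of \eqref{eq:CS}. Therefore $\E_e|\theta_e|^2\le\eps^2$, and \eqref{eq:viol} is at least $\frac29-\eps$.
\end{proof}

\subsection{\maxcolor\ Hardness}

\begin{theorem}\label{thm:main}
For every integer $k\ge3$, it is NP-hard to distinguish $k$-colorable graphs from graphs in which every $k$-coloring miscolors more than a fraction $\frac1{9k}$ of the edges. In particular, \maxcolor\ is NP-hard to approximate within a factor $1-\frac1{9k}$.
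\end{theorem}

Write $k=3r+c$ with $c\in\{0,1,2\}$. From a \norainbow\ instance with $m$ constraints we build a weighted graph $\Gamma$.

There is one set $S$ of $c$ shared vertices. In addition, each variable or constraint $X$ has three \emph{blocks} of $r$ vertices, $B(X,a)=\{X\}\times\{a\}\times[r]$ for $a\in\Z_3$. Thus
\[
K_X=S\cup B(X,0)\cup B(X,1)\cup B(X,2)
\]
has exactly $k$ vertices. For a literal $\ell=v+b$, write $K_\ell=K_v$ and $B(\ell,a)=B(v,a-b)$. Each constraint $C=(\ell_1,\ell_2,\ell_3)$ contributes a gadget with the following edges:
\begin{itemize}
\itemsep=0ex
\item a clique on $K_C$, with edges of weight $1$;
\item a clique on each of $K_{\ell_1},K_{\ell_2},K_{\ell_3}$, with edges of weight $\frac13$;
\item \emph{cross edges} of weight $1$, joining all of $B(C,a)$ to all of $B(\ell_i,a)$, for each $a\in\Z_3$ and $i\in[3]$.
\end{itemize}
Weights of repeated edges add up. Since $c(c-1)\le2r$, the total weight of one gadget is
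\begin{equation}\label{eq:weight}
2\binom k2+9r^2=6rk-3r+c(c-1)\le r(6k-1).
\end{equation}

\begin{lemma}[Completeness]\label{lem:compl}
If the instance is satisfiable, then $\Gamma$ is $k$-colorable.
\end{lemma}

\begin{proof}
Let $\sigma$ be a satisfying assignment. For each constraint $C$, let $\sigma(C)\in\Z_3$ be a value that none of its literals takes. Give the vertex $(X,a,j)$ the color $(a-\sigma(X),j)\in\Z_3\times[r]$, and give $S$ the remaining $c$ colors. Every $K_X$ receives $k$ different colors. A cross edge between $B(C,a)$ and $B(\ell_i,a)$ joins colors with first components $a-\sigma(C)$ and $a-\sigma(\ell_i)$, and these differ.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If every assignment violates at least $\gamma m$ constraints, then every $k$-coloring of $\Gamma$ miscolors edges of total weight at least $3r\gamma m$.
\end{lemma}

\begin{proof}
Fix a $k$-coloring, and let $P$ be the set of colors not used on $S$, so that $|P|\ge3r$. Each $p\in P$ defines a random assignment $\sigma_p$. If $p$ appears in $K_v$, fix a block $B(v,a)$ in which it appears and set $\sigma_p(v)=a$. Otherwise choose $\sigma_p(v)$ uniformly and independently.

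Consider a constraint $C=(\ell_1,\ell_2,\ell_3)$, and let $N_p$ count the cross edges of its gadget with both ends colored $p$. We claim that
\begin{equation}\label{eq:key}
\Pr[\sigma_p\text{ violates }C]\ \le\ \one[p\text{ is missing from }K_C]+\frac13\sum_{i=1}^3\one[p\text{ is missing from }K_{\ell_i}]+N_p .
\end{equation}
This is trivial if $p$ is missing from $K_C$. If $p$ is missing from some $K_{\ell_i}$, then $\sigma_p(\ell_i)$ is uniform and independent of the other two values, so the probability is at most $\frac13$. In the remaining case, $p$ appears in some block $B(C,a)$ and in each of the blocks $B(\ell_i,\sigma_p(\ell_i))$. If $C$ is violated, then $a=\sigma_p(\ell_i)$ for some $i$, and so $N_p\ge1$. This proves \eqref{eq:key}.

A $k$-clique from which $j$ colors are missing has its $k$ vertices in $k-j$ color classes, so it has at least $j$ miscolored edges. Hence the right side of \eqref{eq:key}, summed over $p\in P$, is at most the miscolored weight in the gadget of $C$. The left side, summed over all $C$, is at least $\gamma m$ for each $p\in P$. Summing over both $p$ and $C$ gives the lemma.
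\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the construction to the instances of Proposition~\ref{prop:rainbow}. Satisfiable instances give $k$-colorable graphs by Lemma~\ref{lem:compl}. For the others, Lemma~\ref{lem:sound} and \eqref{eq:weight} show that every $k$-coloring miscolors at least a fraction
\[
\frac{3r\,(2/9-\eps)}{r(6k-1)}=\frac{2-9\eps}{18k-3}
\]
of the weight. This is strictly larger than $\frac1{9k}$ for small $\eps$, which leaves room to remove the weights (Remark~\ref{rem:weights}).
\end{proof}

\begin{remark}[Comparison to \cite{GS} and \cite{AOTW}]
Blowing vertices up into cliques and decoding by the position of one color comes from \cite{KKLP}. Guruswami and Sinop \cite{GS} use it with three blocks per clique and a random choice when the color is missing. The auxiliary value $\sigma(C)$ is the gadget of \cite{AOTW} for their four-variable predicate {\sf 4-Not-All-There}; they also mention a three-variable analogue in passing. The saving here comes from decoding each color straight to an assignment. Different colors need not give consistent assignments, so we need neither reference vertices that name the colors nor a hardness result for $3$-coloring. Placing $S$ inside every clique removes the separate treatment of $k\bmod3$.
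\end{remark}

\section{Conditional Hardness Results for \maxcolor}\label{sec:cond}

We keep the form of the verifier in \cite{GS}, which builds on \cite{KKMO,DMR}. The noise operator and the analysis are different. In this section $d\ge2$ is fixed, and $k$ is sufficiently large in terms of $d$ until the final theorem.

\subsection{Preliminaries}

\begin{conjecture}[$d$-to-$1$ conjecture \cite{Khot}]\label{conj}
Theorem~\ref{thm:LC} remains true for instances with $|\pi_e^{-1}(i)|\le d$ for all $e$ and $i$.
\end{conjecture}

Norms and inner products refer to the uniform probability measure. A real function $g$ on a finite product space has an orthogonal decomposition $g=\sum_I g^I$ over sets $I$ of coordinates. Here $g^I$ depends only on the coordinates in $I$ and has mean zero in each of them. We write $g^i$ for $g^{\{i\}}$, and $W(g)=\sum_i\|g^i\|^2$.

\subsection{Noise Operators}

Let $\Omega=\Z_k^d$ and $\rho=d^2/(k-d^2)\le1$. Operators with the disjointness property below appear in \cite{DMR,GS} for $d=2$, and in \cite{GSan} for general $d$.

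\begin{lemma}\label{lem:T}
There is a symmetric distribution $\cD$ on pairs $(x,y)\in\Omega^2$, with uniform marginals, such that no entry of $x$ ever equals an entry of $y$, and such that the operator $T\phi(x)=\E[\phi(y)\mid x]$ has norm at most $\rho$ on functions of mean zero.
\end{lemma}

\begin{proof}
Partition $\Omega$ into classes $\{x+t\one:t\in\Z_k\}$, and draw two classes $A,B$ uniformly and independently. Call a pair in $A\times B$ \emph{bad} if its members share an entry. The pair $(x+t\one,y+s\one)$ is bad exactly when $s-t$ is one of the differences $x_a-y_b$. So the bad pairs form a $j$-regular bipartite graph with $j\le d^2$. Let $(x,y)$ be uniform among the other $k(k-j)$ pairs. This distribution is symmetric. Given $A$ and $B$, the point $x$ is uniform in $A$ and $y$ is uniform in $B$.

Let $\phi$ have mean zero. Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is constant on each class and $\phi_1$ sums to zero on each class. In $\E[\phi(x)\phi(y)]$ the mixed terms vanish given $A,B$, and the $\phi_0$ term vanishes because $A$ and $B$ are independent. The sum of $\phi_1(x)\phi_1(y)$ over all of $A\times B$ is zero, so its sum over the allowed pairs is minus its sum over the bad pairs. The latter has absolute value at most $\frac j2\bigl(\sum_A\phi_1^2+\sum_B\phi_1^2\bigr)$. Dividing by $k(k-j)$ and averaging over $A,B$ gives $|\langle\phi,T\phi\rangle|\le\rho\|\phi_1\|^2\le\rho\|\phi\|^2$. Since $T$ is self-adjoint, the lemma follows.
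\end{proof}

\subsection{Level-one weight and noise stability}

Call $g:\Omega^L\to[0,1]$ \emph{flat} if $|g^i(x)|\le k^{-3}$ for all $i$ and $x$. The following proposition takes the place of the invariance principle. We prove it in Appendix~\ref{app:stab}.

\begin{proposition}\label{prop:stab}
If $g_1,\dots,g_k:\Omega^L\to[0,1]$ are flat and sum to $1$, then
\[
\sum_{p=1}^k\langle g_p,T^{\otimes L}g_p\rangle\ \ge\ \frac1k-\frac{2d^2\ln k}{k^2}-O_d\Bigl(\frac1{k^2}\Bigr).
\]
\end{proposition}

\subsection{PCP Verifier for \maxcolor}

Let $\cL$ be an instance as in Conjecture~\ref{conj}, with $\delta=k^{-8-d}$. For each edge $e$, fix an injection $\iota_e:[R]\to[L]\times[d]$ whose first component is $\pi_e$. We view $x\in\Omega^L$ as a map $[L]\times[d]\to\Z_k$. Then $x\circ\iota_e\in\Z_k^R$, and it is uniform when $x$ is. The proof consists of a coloring $\chi_v:\Z_k^R\to\Z_k$ for each $v\in V$. The verifier acts as follows.
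\begin{itemize}
\itemsep=0ex
\item Draw $u\in U$ with probability proportional to its degree, and two independent uniform edges $e=(u,v)$ and $e'=(u,v')$ at $u$.
\item Draw $(x_i,y_i)$ from $\cD$ independently for each $i\in[L]$.
\item Accept if $\chi_v(x\circ\iota_e)\ne\chi_{v'}(y\circ\iota_{e'})$.
\end{itemize}
Appendix~\ref{app:pcp} proves the next two lemmas.

\begin{lemma}[Completeness]\label{lem:pcp-compl}
If $\opt(\cL)=1$, then some proof is always accepted.
\end{lemma}

\begin{lemma}[Soundness]\label{lem:pcp-sound}
If $\opt(\cL)\le\delta$, then every proof is rejected with probability at least $\frac1k-\frac{2d^2\ln k}{k^2}-O_d\bigl(\frac1{k^2}\bigr)$.
\end{lemma}

The verifier's checks, weighted by their probabilities, are the edges of a graph on $V\times\Z_k^R$.\footnote{By Lemma~\ref{lem:pcp-compl}, a loop can occur only if $\opt(\cL)<1$. In that case the reduction outputs the complete graph on $k^2$ vertices, in which every $k$-coloring miscolors at least a fraction $1/(k+1)$ of the edges.} With Remark~\ref{rem:weights}, the two lemmas prove the following theorem for large $k$. For the finitely many other $k$, it follows from Theorem~\ref{thm:main} by enlarging the implied constant.

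\begin{theorem}\label{thm:cond}
Assume the $d$-to-$1$ conjecture for some $d\ge2$. Then for every $k\ge3$, \maxcolor\ is NP-hard to approximate within a factor $1-\frac1k+\frac{2d^2\ln k}{k^2}+O_d\bigl(\frac1{k^2}\bigr)$.
\end{theorem}

The case $d=2$ gives the conditional theorem of \cite{GS}. The hypothesis for $d=4$ is the result announced in \cite{FMW}.

\begin{thebibliography}{99}
\small
\itemsep=0ex
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 45(1), 1998.
\bibitem{AOTW} P.~Austrin, R.~O'Donnell, L.-Y.~Tan, and J.~Wright. New NP-hardness results for 3-Coloring and 2-to-1 Label Cover. \emph{ACM Trans. Comput. Theory}, 6(1), 2014. arXiv:1210.5648.
\bibitem{Chang} M.-C.~Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.}, 113(3), 2002.
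\bibitem{CST} P.~Crescenzi, R.~Silvestri, and L.~Trevisan. On weighted vs unweighted versions of combinatorial optimization problems. \emph{Inform. and Comput.}, 167(1), 2001.
\bibitem{DMR} I.~Dinur, E.~Mossel, and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.}, 39(3), 2009.
\bibitem{FMW} Y.~Fei, D.~Minzer, and S.~Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.
\bibitem{FJ} A.~Frieze and M.~Jerrum. Improved approximation algorithms for MAX $k$-CUT and MAX BISECTION. \emph{Algorithmica}, 18(1), 1997.
\bibitem{GLST} V.~Guruswami, D.~Lewin, M.~Sudan, and L.~Trevisan. A tight characterization of NP with 3 query PCPs. In \emph{FOCS}, 1998.
\bibitem{GSan} V.~Guruswami and S.~Sandeep. $d$-to-1 hardness of coloring 3-colorable graphs with $O(1)$ colors. In \emph{ICALP}, 2020.
\bibitem{GS} V.~Guruswami and A.~K.~Sinop. Improved inapproximability results for maximum $k$-colorable subgraph. arXiv:0910.2271, 2009. Journal version: \emph{Theory of Computing}, 9(11):413--435, 2013.
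\bibitem{Hastad} J.~H\aa stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.
\bibitem{IMR} R.~Impagliazzo, C.~Moore, and A.~Russell. An entropic proof of Chang's inequality. arXiv:1205.0263, 2012.
\bibitem{KKLP} V.~Kann, S.~Khanna, J.~Lagergren, and A.~Panconesi. On the hardness of approximating Max $k$-Cut and its dual. \emph{Chicago J. Theoret. Comput. Sci.}, 1997.
\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, 2002.
\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.}, 37(1), 2007.
\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.}, 171(1), 2010.
\bibitem{Ni} Z.~Ni. Improved NP-hardness of approximation for Max-3-Cut and for Max-$k$-Cut with small $k$. arXiv:2611.01402, 2026.
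\bibitem{OAI} OpenAI. Perfect completeness for 2-to-1 games. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{PY} C.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 43(3), 1991.
\bibitem{Petrank} E.~Petrank. The hardness of approximation: gap location. \emph{Comput. Complexity}, 4, 1994.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{Tal} M.~Talagrand. How much are increasing sets positively correlated? \emph{Combinatorica}, 16(2), 1996.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:stab}}\label{app:stab}

We need a form of the level-one inequality of Talagrand and Chang \cite{Tal,Chang} (see also \cite{IMR}). The usual exponential moment argument gives it.

\begin{lemma}\label{lem:level1}
If $g:\Omega^L\to[0,1]$ is flat and has mean $\mu$, then $W(g)\le2(1+\frac1k)\mu^2\ln k+k^{-2}$.
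\end{lemma}

\begin{proof}
Write $W=W(g)$. If $\mu\le k^{-2}$, then $W\le\|g\|^2\le\mu\le k^{-2}$. Otherwise put $\eta=1/k$, $\lambda=1/((1+\eta)\mu)$ and $h=\sum_ig^i$. The functions $\lambda g^i$ are independent, have mean zero, and are at most $\eta$ in absolute value. Since $e^t\le1+t+(1+\eta)t^2/2$ for $|t|\le\eta$, we get $\E e^{\lambda h}\le e^{(1+\eta)\lambda^2W/2}$. Also $\langle g,h\rangle=W$. Jensen's inequality for the probability density $g/\mu$ now gives
\[
e^{\lambda W/\mu}\le\frac1\mu\,\E\bigl[g\,e^{\lambda h}\bigr]\le\frac1\mu\,e^{(1+\eta)\lambda^2W/2}.
\]
Taking logarithms, $W\le2(1+\eta)\mu^2\ln(1/\mu)$. Finally, $t^2\ln(1/t)\le\frac1{2e}$ for all $t>0$. With $t=k\mu$, this says $\mu^2\ln(1/\mu)\le\mu^2\ln k+\frac1{2ek^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $\mu_p=\E g_p$. The operator $T^{\otimes L}$ preserves the $I$-th summand of the orthogonal decomposition and has norm at most $\rho^{|I|}$ on it. Therefore
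\[
\langle g_p,T^{\otimes L}g_p\rangle\ge\mu_p^2-\rho W(g_p)-\rho^2\|g_p\|^2 .
\]
Sum over $p$, using Lemma~\ref{lem:level1} and $\sum_p\|g_p\|^2\le1$. The total is at least
\[
\Bigl(1-2\bigl(1+\tfrac1k\bigr)\rho\ln k\Bigr)\sum_p\mu_p^2-\frac\rho k-\rho^2 .
\]
For large $k$ the first factor is nonnegative. It remains to insert $\sum_p\mu_p^2\ge1/k$ and $\rho=d^2/k+O_d(k^{-2})$.
\end{proof}

\section{Analysis of the PCP verifier}\label{app:pcp}

\begin{proof}[Proof of Lemma~\ref{lem:pcp-compl}]
Given a labeling that satisfies all edges, set $\chi_v(z)=z_{\lab(v)}$. The verifier then compares an entry of $x_{\lab(u)}$ with an entry of $y_{\lab(u)}$. These differ by Lemma~\ref{lem:T}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pcp-sound}]
Let $f_{v,p}$ be the indicator of $\chi_v=p$. Let $g_{u,p}(x)$ be the average of $f_{v,p}(x\circ\iota_e)$ over the edges $e=(u,v)$ at $u$. Then $\sum_pg_{u,p}=1$, and given $u$ the verifier rejects with probability $\sum_p\langle g_{u,p},T^{\otimes L}g_{u,p}\rangle$. Call $u$ \emph{heavy} if some $g_{u,p}$ is not flat. By Proposition~\ref{prop:stab}, it suffices to show that the verifier draws a heavy $u$ with probability at most $k^{-2}$.

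For a heavy $u$, fix $p$ and $i$ such that $|g_{u,p}^i|$ exceeds $k^{-3}$ somewhere, and set $\lab(u)=i$. Since $|\Omega|=k^d$, we have $\|g^i_{u,p}\|^2\ge k^{-6-d}$. Label the other $u$ arbitrarily. Each $v$ draws a pair $(p',I)$ with probability $\|f^I_{v,p'}\|^2$; these numbers sum to $1$. It takes $\min I$ as its label, or $1$ if $I$ is empty.

Consider an edge $e=(u,v)$ at a heavy $u$, with $p,i$ as above. The function $x\mapsto f^I_{v,p}(x\circ\iota_e)$ depends only on the $x_j$ with $j\in\pi_e(I)$, and has mean zero in each of them. So the $i$-th component of $x\mapsto f_{v,p}(x\circ\iota_e)$ has squared norm
\[
\sum_{I:\,\pi_e(I)=\{i\}}\|f^I_{v,p}\|^2\ \le\ \Pr[e\text{ is satisfied}].
\]
These components average to $g^i_{u,p}$ over the edges at $u$. By convexity, a random edge at $u$ is satisfied with probability at least $k^{-6-d}$. Hence $k^{-6-d}\Pr[u\text{ is heavy}]\le\opt(\cL)\le k^{-8-d}$, as required.
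\end{proof}

\section{Removing the weights}\label{app:weights}

\begin{lemma}[cf.\ \cite{CST}]
Fix $0<\eta<1$. A loopless graph $\Gamma$ with positive rational edge weights can be converted in polynomial time into a simple unweighted graph $\Gamma'$ with two properties. If $\Gamma$ is $k$-colorable, so is $\Gamma'$. If every $k$-coloring of $\Gamma$ miscolors at least a fraction $\gamma$ of the weight, then every $k$-coloring of $\Gamma'$ miscolors at least a fraction $\gamma-2\eta$ of the edges.
\end{lemma}

\begin{proof}
Merge parallel edges, and let $n$ be the number of edges. Scale the weights to sum to $n/\eta$ and round them down to integers $t_{uv}$. Every coloring still miscolors at least a fraction $\gamma-\eta$ of the weight. Take a prime $q>\max(n/\eta,\eta^{-2})$ of polynomial size. Replace each vertex $v$ by the copies $\{v\}\times\mathbb{F}_q^2$. For each edge $uv$ and each $s\in[t_{uv}]$, join $(u,a,b)$ to $(v,a',b')$ whenever $b+b'+aa'=s$. A proper coloring of $\Gamma$ lifts to the copies.

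These bipartite graphs are edge-disjoint and $q$-regular. The biadjacency matrix $M$ of each satisfies $MM^{\mathsf T}=qI+J-I_q\otimes J_q$, where $J$ denotes an all-ones matrix. So its second singular value is at most $\sqrt q$. Suppose color $p$ has densities $\alpha_p$ and $\beta_p$ on the two sides. Then the fraction of miscolored edges is at least
\[
\sum_p\Bigl(\alpha_p\beta_p-\sqrt{\alpha_p\beta_p/q}\Bigr)\ge\sum_p\alpha_p\beta_p-\eta .
\]
The last sum is the probability that $uv$ is miscolored when each vertex of $\Gamma$ takes the color of an independent random copy. Averaging over the edges with weights $t_{uv}$ completes the proof.
\end{proof}

\end{document}
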